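\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\fdepth}{fdepth}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Why the characteristic poset computes the Stanley depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C15, 05E40, 13F20}

\maketitle

\begin{abstract}
Let $J\subsetneq I$ be monomial ideals. Herzog, Vladoiu and Zheng proved that the Stanley depth and the $\fdepth$ of $I/J$ can be read off from the interval partitions of a finite poset, which depends on a bounding vector $g$. We give a short proof of their theorem. Once $g$ is allowed to be infinite, its two directions are the same statement with the roles of two bounds exchanged, and one argument serves for both invariants.
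\end{abstract}

\section*{Introduction}

Let $K$ be a field, give $S=K[x_1,\ldots,x_n]$ its usual $\ZZ^n$-grading, and let $M\neq 0$ be a finitely generated $\ZZ^n$-graded $S$-module. If $u\in M$ is homogeneous and $Z$ is a set of variables such that no nonzero element of $K[Z]$ annihilates $u$, then $uK[Z]$ is a \emph{Stanley space of dimension $|Z|$}. A \emph{Stanley decomposition}
\[
\cD\colon\ M=\bigoplus_{i=1}^m u_iK[Z_i]
\]
writes the graded vector space $M$ as a direct sum of such spaces. One puts $\sdepth\cD=\min_i|Z_i|$, and the largest value of $\sdepth\cD$ is the \emph{Stanley depth} $\sdepth M$. The interest in this number goes back to Stanley's conjecture \cite{St} that $\sdepth M\geq\depth M$, which was disproved in \cite{DGKM}.

A related invariant comes from \emph{prime filtrations}. These are the chains
\[
\cF\colon\ 0=M_0\subset M_1\subset\cdots\subset M_m=M
\]
of graded submodules whose factors have the form $(S/\pp_i)(-c_i)$, with $\pp_i$ generated by variables. Lifting homogeneous generators of the factors to $M$ gives a Stanley decomposition, said to be \emph{induced} by $\cF$. One puts $\fdepth\cF=\min_i\dim S/\pp_i$, and the largest value of $\fdepth\cF$ is $\fdepth M$.

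Now let $J\subsetneq I$ be monomial ideals, and let $g\in\NN^n$ lie componentwise above the exponents of their minimal generators. Herzog, Vladoiu and Zheng \cite{HVZ} showed that $\sdepth I/J$ and $\fdepth I/J$ are determined by the interval partitions of the finite \emph{characteristic poset}
\[
P^g_{I/J}=\{a\in\NN^n\colon x^a\in I\setminus J,\ a\leq g\}.
\]
Their proof consists of four separate arguments: from partitions to decompositions and back \cite[Theorems 2.1 and 2.4]{HVZ}, and two inductions that do the same for prime filtrations \cite[Theorems 2.2 and 2.7]{HVZ}.

The aim of this paper is to obtain all four from one statement. We allow the entries of $g$ to be infinite. For $g=\infty$ the partitions of $P^g_{I/J}$ are, up to an evident subdivision, the Stanley decompositions themselves. In Proposition~\ref{transfer} we show that for any two bounds $g$ and $h$, a partition of $P^g_{I/J}$ pulls back along $a\mapsto a\wedge g$ to a partition of $P^h_{I/J}$ which is at least as good. The pair $(g,\infty)$ gives one direction of the theorem, and the pair $(\infty,g)$ gives the other. Prime filtrations come along because the map preserves the order. The proof uses no induction and quotes no other result.

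The shortest earlier proofs known to us are contained in the work of Okazaki and Yanagawa \cite[Sections 2 and 3]{OY} and of Ichim and Moyano-Fern\'andez \cite[Theorem 3.3]{IM}. Both treat more general modules, within Miller's theory of positively determined modules \cite{Mi}. In \cite{IM} one applies an extension functor in one direction and a restriction functor in the other, each with its own computation, and then passes from Hilbert depth to Stanley depth by \cite[Proposition 2.8]{BKU}. Neither of these arguments covers $\fdepth$. For $I/J$, our proof merges the two computations into one, dispenses with the functors and with Hilbert depth, and includes $\fdepth$.

The individual ingredients have been used before. The map $a\mapsto a\wedge g$ occurs in \cite{HVZ} and underlies Miller's extension functor. Closest to Proposition~\ref{transfer} is the method of Ichim, Katth\"an and Moyano-Fern\'andez \cite[Propositions 3.3 and 5.1]{IKM}, who compare Stanley depths by pulling partitions back along monotone maps between finite boxes; there the theorem of \cite{HVZ} is an input. Infinite coordinates appear in the multicomplexes of Herzog and Popescu \cite{HP}, and Ahmad \cite[Section 1]{Ah} relates their interval partitions to Stanley decompositions of $S/I$. What we add is the observation that the theorem is itself a change of bound, symmetric in the two bounds.

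In Section~1 we translate the definitions into the language of intervals. Section~2 contains the proof of the theorem, and Section~3 an example and an application.

\section{Stanley decompositions, prime filtrations and intervals}

Throughout, $J\subsetneq I\subseteq S$ are monomial ideals. Let $\NN=\{0,1,2,\ldots\}$ and $\NN_\infty=\NN\cup\{\infty\}$. We order $\NN_\infty^n$ componentwise, write $a\wedge b$ for the componentwise minimum, and abbreviate $(\infty,\ldots,\infty)$ to $\infty$. For $c\in\NN^n$ and $d,g\in\NN_\infty^n$ we set
\[
[c,d]=\{a\in\NN^n\colon c\leq a\leq d\},\qquad
P^g=P^g_{I/J}=\{a\in[0,g]\colon x^a\in I\setminus J\}.
\]
Thus the elements of these sets always have finite entries.

A \emph{partition} of $P^g$ is a finite list $\cP\colon [c_1,d_1],\ldots,[c_r,d_r]$ of disjoint nonempty intervals with union $P^g$. Necessarily $d_i\leq g$, and we define
\[
\rho_g(d)=|\{j\colon d(j)=g(j)\}|,\qquad \rho_g(\cP)=\min_i\rho_g(d_i).
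\]
We call $\cP$ \emph{filtered} if, whenever $a\leq b$ in $P^g$, the interval containing $b$ does not come after the one containing $a$. Equivalently, the union of the first $k$ intervals is upward closed in $P^g$ for every $k$.

If $c\leq a\leq d$ and $c,d\in P^g$, then $a\in P^g$. Hence for $g\in\NN^n$ our partitions are those of \cite{HVZ}. The filtered ones are those whose initial unions are, in the terminology of that paper, poset ideals.

The exponents of the monomials in $x^cK[Z]$ form the interval $[c,d]$ with $d(j)=\infty$ for $x_j\in Z$ and $d(j)=c(j)$ otherwise. We call such an interval a \emph{cone} with \emph{apex} $c$, and note that $\rho_\infty(d)=|Z|$. The following dictionary is standard; compare \cite[Proposition 1.2]{HVZ} and \cite[Section 2]{SJ}.

\begin{Lemma}\label{dictionary}
The Stanley decompositions $\cD$ of $I/J$ are the partitions of $P^\infty$ into cones, and $\rho_\infty(\cD)=\sdepth\cD$. The prime filtrations $\cF$ of $I/J$ correspond to the filtered partitions into cones. The partition corresponding to $\cF$ is the decomposition induced by $\cF$, and its value of $\rho_\infty$ is $\fdepth\cF$.
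\end{Lemma}

\begin{proof}
The classes of the monomials $x^a$ with $a\in P^\infty$ form a basis of $I/J$, with at most one element in each degree. So graded subspaces correspond to subsets of $P^\infty$, direct sums to disjoint unions, Stanley spaces to cones, and submodules to upward closed subsets.

For upward closed subsets $U'\subset U$, the quotient of the corresponding submodules has a monomial basis indexed by $U\setminus U'$. A variable acts on it by multiplication, the product being zero if its exponent leaves $U\setminus U'$. For $\pp=(x_j\colon x_j\notin Z)$, the module $(S/\pp)(-c)$ has the same description, with the cone of $x^cK[Z]$ in place of $U\setminus U'$. The two graded modules are therefore isomorphic exactly when $U\setminus U'$ is this cone. In that case $x^c$ generates the quotient, and $\dim S/\pp=|Z|$.
\end{proof}

Next we cut arbitrary intervals into cones. The subdivision and the order of its pieces are the ones used in \cite[Theorems 2.1 and 2.2]{HVZ}; see also \cite[Section 1]{Ah}.

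\begin{Lemma}\label{slice}
Let $\cQ$ be a partition of $P^\infty$. Subdivide each interval $[c,d]$ of $\cQ$ according to the values of the coordinates $j$ with $d(j)<\infty$. The result is a Stanley decomposition of $I/J$ of Stanley depth $\rho_\infty(\cQ)$. It is induced by a prime filtration if $\cQ$ is filtered.
\end{Lemma}

\begin{proof}
The interval $[c,d]$ is a product of finite sets and of $\rho_\infty(d)$ rays. Its pieces are thus finitely many cones, each with $\rho_\infty(d)$ infinite directions, and Lemma~\ref{dictionary} gives the first claim.

Suppose that $\cQ$ is filtered. Keep the order of the intervals, and list the pieces of each interval by decreasing total degree of their apexes. If $a\leq b$ lie in the same interval, then the apexes $e$ and $e'$ of their pieces satisfy $e\leq e'$, so the piece of $b$ does not come after that of $a$. If they lie in different intervals, this holds because $\cQ$ is filtered. Hence the list of cones is filtered, and Lemma~\ref{dictionary} applies.
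\end{proof}

\section{Partitions and change of bound}

We call $g\in\NN_\infty^n$ a \emph{bound} for $I/J$ if both $I$ and $J$ are generated by monomials $x^u$ with $u\leq g$. In particular, $\infty$ is a bound. If $g$ is a bound, then $P^g\neq\emptyset$, since some generator of $I$ lies outside $J$.

\begin{Proposition}\label{transfer}
Let $g$ be a bound, and let $h\in\NN_\infty^n$ be any vector with $P^h\neq\emptyset$. Given a partition $\cP$ of $P^g$, replace each of its intervals $[c,d]$ by $[c,d']$, where
\[
d'(j)=\begin{cases}
h(j), & \text{if } d(j)=g(j),\\
\min\{d(j),h(j)\}, & \text{if } d(j)<g(j),
\end{cases}
\]
and discard the empty intervals. The result is a partition $\cP'$ of $P^h$ with $\rho_h(\cP')\geq\rho_g(\cP)$. It is filtered if $\cP$ is.
\end{Proposition}

\begin{proof}
Consider the order preserving map $\varphi\colon[0,h]\to[0,g]$ given by $\varphi(a)=a\wedge g$. For $u\leq g$ we have
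\begin{equation}\label{key}
u\leq\varphi(a)\iff u\leq a.
\end{equation}
Applied to the exponents $u$ of the generators of $I$ and $J$, this gives $\varphi^{-1}(P^g)=P^h$.

Now let $[c,d]$ be an interval of $\cP$. By \eqref{key}, the condition $c\leq\varphi(a)$ means $c\leq a$. The condition $\min\{a(j),g(j)\}\leq d(j)$ always holds if $d(j)=g(j)$, and otherwise it means $a(j)\leq d(j)$. Hence $\varphi^{-1}([c,d])=[c,d']$.

So $\cP'$ is the preimage of $\cP$ under $\varphi$. It is therefore a partition of $P^h$, and it is filtered if $\cP$ is. Finally, $d(j)=g(j)$ implies $d'(j)=h(j)$, whence $\rho_h(d')\geq\rho_g(d)$.
\end{proof}

For the rest of this section we fix a bound $g\in\NN^n$, and for $d\leq g$ we write $Z_d=\{x_j\colon d(j)=g(j)\}$. The pair $(g,\infty)$ yields Theorems 2.1 and 2.2 of \cite{HVZ}.

\begin{Theorem}\label{forward}
Let $\cP\colon[c_1,d_1],\ldots,[c_r,d_r]$ be a partition of $P^g$, and let $E_i$ be the set of all $e\in[c_i,d_i]$ with $e(j)=c_i(j)$ whenever $x_j\in Z_{d_i}$. Then
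\[
\cD(\cP)\colon\ I/J=\bigoplus_{i=1}^r\ \bigoplus_{e\in E_i}x^eK[Z_{d_i}]
\]
is a Stanley decomposition, and $\sdepth\cD(\cP)=\rho_g(\cP)$. If $\cP$ is filtered, then $\cD(\cP)$ is induced by a prime filtration.
\end{Theorem}

\begin{proof}
Apply Proposition~\ref{transfer} with $h=\infty$. Then $d_i'$ is obtained from $d_i$ by raising to $\infty$ the entries $d_i(j)$ with $x_j\in Z_{d_i}$. Thus no interval is discarded, $\rho_\infty(\cP')=\rho_g(\cP)$, and the subdivision of $\cP'$ in Lemma~\ref{slice} is $\cD(\cP)$.
\end{proof}

The pair $(\infty,g)$ yields Theorems 2.4 and 2.7 of \cite{HVZ}.

\begin{Theorem}\label{backward}
For every Stanley decomposition $\cD$ of $I/J$ there is a partition $\cP$ of $P^g$ with $\sdepth\cD(\cP)\geq\sdepth\cD$. If $\cD$ is induced by a prime filtration, then $\cP$ can be chosen filtered, so that $\cD(\cP)$ is also induced by a prime filtration.
\end{Theorem}

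\begin{proof}
By Lemma~\ref{dictionary}, $\cD$ is a partition of $P^\infty$, and in the second case it is filtered when listed in the order of the filtration. Proposition~\ref{transfer} turns it into a partition $\cP$ of $P^g$, filtered in the second case, with $\rho_g(\cP)\geq\sdepth\cD$. Now use Theorem~\ref{forward}.
\end{proof}

Together the two theorems give Corollaries 2.5 and 2.8 of \cite{HVZ}.

\begin{Corollary}\label{formula}
For every bound $g\in\NN^n$ we have
\begin{align*}
\sdepth I/J&=\max\{\rho_g(\cP)\colon \cP \text{ is a partition of } P^g\},\\
\fdepth I/J&=\max\{\rho_g(\cP)\colon \cP \text{ is a filtered partition of } P^g\}.
\end{align*}
As $P^g$ is finite, both invariants can be computed in finitely many steps.
\end{Corollary}

\section{An example and an application}

We first follow Proposition~\ref{transfer} in both directions in a small case.

\begin{Example}
Let $I=S=K[x_1,x_2]$, $J=(x_1^2x_2)$ and $g=(2,1)$. The list
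\[
[(2,0),(2,0)],\quad [(0,0),(1,1)]
\]
is a filtered partition of $P^g$. Passing from $g$ to $\infty$ turns it into $[(2,0),(\infty,0)]$, $[(0,0),(1,\infty)]$. Subdividing the second interval, we obtain
\[
S/J=x_1^2K[x_1]\oplus x_1K[x_2]\oplus K[x_2].
\]
This decomposition is induced by the filtration $0\subset(x_1^2)/J\subset(x_1)/J\subset S/J$.

In the other direction, start from the decomposition
\[
S/J=x_1^3K[x_1]\oplus x_1^2K\oplus x_1K[x_2]\oplus K[x_2]
\]
of Stanley depth $0$. Passing from $\infty$ to $g$ discards the first cone and leaves
\[
[(2,0),(2,0)],\quad [(1,0),(1,1)],\quad [(0,0),(0,1)].
\]
This partition has $\rho_g=1$, so the inequality in Proposition~\ref{transfer} can be strict.
\end{Example}

In Proposition~\ref{transfer} the vector $h$ need not be a bound. Posets that are too small to compute the invariants therefore still give upper estimates. For $h\in\NN^n$ let $I_h$ be the ideal generated by the monomials of $I$ that divide $x^h$, and define $J_h$ in the same way.

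\begin{Proposition}
If $I_h\neq J_h$, then $\sdepth I/J\leq\sdepth I_h/J_h$ and $\fdepth I/J\leq\fdepth I_h/J_h$.
\end{Proposition}

\begin{proof}
The vector $h$ is a bound for $I_h/J_h$, and $P^h_{I_h/J_h}=P^h_{I/J}$. Take a Stanley decomposition or a prime filtration of $I/J$ that attains the invariant in question, and regard it as a partition of $P^\infty_{I/J}$ by Lemma~\ref{dictionary}. Carry it to $P^h_{I/J}$ by Proposition~\ref{transfer}, and apply Corollary~\ref{formula} to $I_h/J_h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} S. Ahmad, Stanley decompositions and polarization, Czechoslovak Math. J. \textbf{61} (2011), 483--493; arXiv:0911.2104.

\bibitem{BKU} W. Bruns, C. Krattenthaler and J. Uliczka, Stanley decompositions and Hilbert depth in the Koszul complex, J. Commut. Algebra \textbf{2} (2010), 327--357; arXiv:0909.0686.

\bibitem{DGKM} A. M. Duval, B. Goeckner, C. J. Klivans and J. L. Martin, A non-partitionable Cohen--Macaulay simplicial complex, Adv. Math. \textbf{299} (2016), 381--395.

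\bibitem{HP} J. Herzog and D. Popescu, Finite filtrations of modules and shellable multicomplexes, Manuscripta Math. \textbf{121} (2006), 385--410; arXiv:math/0502282.

\bibitem{HVZ} J. Herzog, M. Vladoiu and X. Zheng, How to compute the Stanley depth of a monomial ideal, J. Algebra \textbf{322} (2009), 3151--3169; arXiv:0712.2308. Statement numbers refer to the arXiv version.

\bibitem{IKM} B. Ichim, L. Katth\"an and J. J. Moyano-Fern\'andez, The behavior of Stanley depth under polarization, J. Combin. Theory Ser. A \textbf{135} (2015), 332--347; arXiv:1401.4309.

\bibitem{IM} B. Ichim and J. J. Moyano-Fern\'andez, How to compute the multigraded Hilbert depth of a module, Math. Nachr. \textbf{287} (2014), 1274--1287; arXiv:1209.0084.

\bibitem{Mi} E. Miller, The Alexander duality functors and local duality with monomial support, J. Algebra \textbf{231} (2000), 180--234.

\bibitem{OY} R. Okazaki and K. Yanagawa, Alexander duality and Stanley depth of multigraded modules, J. Algebra \textbf{340} (2011), 35--52; arXiv:1003.4008.

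\bibitem{SJ} A. Soleyman Jahan, Prime filtrations of monomial ideals and polarizations, J. Algebra \textbf{312} (2007), 1011--1032; arXiv:math/0605119.

\bibitem{St} R. P. Stanley, Linear Diophantine equations and local cohomology, Invent. Math. \textbf{68} (1982), 175--193.

\end{thebibliography}

\end{document}
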